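\documentclass[a4paper,english,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator\supp{supp}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Rn}{\mathbb{R}^n}

\title{A short proof of the critical lifespan estimates for the semilinear wave equation in Einstein~--~de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
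We give a short proof of Palmieri's upper bounds for the lifespan of solutions to the semilinear wave equation in generalized Einstein -- de Sitter spacetime, in both critical cases. A comparison argument and Hardy's inequality for the Laplace transform show that the spatial average of the solution satisfies a closed integral inequality with no logarithmic weight. One application of H\"older's inequality then bounds the lifespan. The proof needs no representation formula, no self-similar solution and no iteration or slicing.
\end{abstract}

\begin{flushleft}
\textbf{AMS Classification (2020)} Primary: 35B44, 35L05, 35L71; Secondary: 26D15
\end{flushleft}

\section{Introduction}

For the equation $v_{tt}-\Delta v=|v|^p$ in dimension $n\geqslant 2$, the threshold between blow-up and global existence of small solutions is the Strauss exponent, the positive solution of $(n-1)p^2-(n+1)p-2=0$. The threshold case in high dimensions was the last to be settled. Blow-up was proved by Yordanov and Zhang \cite{YZ06} and by Zhou \cite{Zhou07}, and the sharp upper bound for the lifespan by Takamura and Wakasa \cite{TW11}.

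The same questions arise in cosmological spacetimes. In the \emph{generalized Einstein -- de Sitter (EdeS) spacetime} the equation reads $v_{tt}-t^{-2k}\Delta v+2t^{-1}v_t=|v|^p$, with $k\in[0,1)$ and $p>1$. Setting $u=tv$ and prescribing data of size $\varepsilon>0$ at $t=1$, one obtains
\begin{align}\label{CP}
\begin{cases} u_{tt}-t^{-2k}\Delta u=t^{1-p}|u|^p & x\in\Rn,\ t\in(1,T),\\
u(1,x)=\varepsilon u_0(x) & x\in\Rn,\\
u_t(1,x)=\varepsilon u_1(x) & x\in\Rn.\end{cases}
\end{align}
Two exponents compete in this problem. The first, $p_0(n,k)>1$, is the positive root of
\begin{align}\label{p0}
\big((1-k)n+1\big)p^2-\big((1-k)n+3+2k\big)p-2(1-k)=0,
\end{align}
and the second is
\begin{align*}
p_1(n,k)\doteq 1+\frac{2}{(1-k)n}.
\end{align*}
Galstian and Yagdjian \cite{GY20} proved blow-up for $1<p<\max\{p_0,p_1\}$. Palmieri \cite{Pal20} treated the critical case $p=\max\{p_0,p_1\}$ and estimated the lifespan. A more general model was studied independently by Tsutaya and Wakasugi \cite{TsW20}.

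The hard case is $p=p_0$. For critical exponents of this kind, three methods are in use in general dimension.
\begin{itemize}
\item One reduces the problem to one space dimension by the Radon transform, uses a representation formula there, and iterates lower bounds for $\|u(t,\cdot)\|_{L^p}$. See \cite{YZ06,TW11}, and \cite{LPT24} for a time-dependent speed.
\item One builds a weight by superposing exact solutions of the linear equation, derives an integral inequality with a logarithmic loss, and iterates it by the slicing method of \cite{AKT00}. This is the approach of Wakasa and Yordanov \cite{WY19}, carried out for \eqref{CP} in \cite{Pal20} by means of modified Bessel functions. A short version of the slicing step is in \cite{SST25}.
\item One tests the equation with a solution of the adjoint equation of self-similar type \cite{Zhou07,ZH14}. This method was much simplified by Ikeda, Sobajima and Wakasa \cite{ISW19}, and it is used for related models in the recent papers \cite{FLT26,MNS26}. It requires pointwise bounds for that solution and its time derivative, and a separate lower bound for the nonlinear term.
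\end{itemize}

In this paper we reprove the critical estimates of \cite{Pal20} by a shorter route. We show that, in both critical cases, a suitable power of $t$ times $\int_{\Rn}u(t,x)\dd x$ is a function $f$ with
\begin{align}\label{frame}
f(t)\geqslant c\int_1^t\Big(1-\frac st\Big)^2f(s)^p\,\frac{\mathrm{d}s}{s}\qquad\text{for } t\in[1,T),
\end{align}
where $c>0$ is independent of $\varepsilon$. The lifespan is read off from \eqref{frame} by H\"older's inequality. The argument is closest in spirit to \cite{YZ06,TW11}; Section \ref{Section final} compares it with the earlier proofs.

\subsection{Notations}

We write $B_R$ for the ball of radius $R$ centred at the origin. The symbols $\lesssim$, $\gtrsim$, $\approx$ hide positive constants that may depend on $n,k,p,R,u_0,u_1$, but not on $\varepsilon$, $T$ or the variables in the formula. We set
\begin{align*}
A_k(t)\doteq\frac{t^{1-k}-1}{1-k},\qquad \rho(t)\doteq R+A_k(t),\qquad m\doteq(1-k)n+1.
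\end{align*}
Thus $\rho'(t)=t^{-k}$ and $\rho(t)\approx t^{1-k}$ for $t\geqslant1$. We also use the exponents
\begin{align}\label{exponents}
a\doteq\frac m2-\frac{1-k}{p},\qquad b\doteq m+1+k-\frac{mp}{2},\qquad
\theta\doteq p(b-a)=1-k+\Big(\frac m2+1+k\Big)p-\frac m2p^2.
\end{align}
The left-hand side of \eqref{p0} equals $-2\theta$. Hence $p=p_0(n,k)$ if and only if $a=b$.

\subsection{Main results}

We use the notion of solution from \cite{Pal20}.

\begin{definition}\label{Def}
Given $u_0\in H^1(\Rn)$ and $u_1\in L^2(\Rn)$, an \emph{energy solution} to \eqref{CP} on $[1,T)$ is a function
\begin{align*}
u\in\mathcal{C}\big([1,T),H^1(\Rn)\big)\cap\mathcal{C}^1\big([1,T),L^2(\Rn)\big)\cap L^p_{\mathrm{loc}}\big([1,T)\times\Rn\big)
\end{align*}
with $u(1,\cdot)=\varepsilon u_0$ such that, for all $\psi\in\mathcal{C}_0^\infty([1,T)\times\Rn)$ and $t\in(1,T)$,
\begin{align}
&\int_{\Rn}u_t(t,x)\psi(t,x)\dd x-\varepsilon\int_{\Rn}u_1(x)\psi(1,x)\dd x\notag\\
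&\qquad=\int_1^t\!\int_{\Rn}\big(u_s\psi_s-s^{-2k}\nabla u\cdot\nabla\psi+s^{1-p}|u|^p\psi\big)\dd x\dd s.\label{weak}
\end{align}
\end{definition}

The following assumption is in force throughout the paper.
\begin{itemize}
\item[(H)] Let $n\geqslant1$, $k\in[0,1)$ and $R>0$. The data $u_0\in H^1(\Rn)$ and $u_1\in L^2(\Rn)$ are nonnegative, supported in $B_R$, and neither vanishes identically. The function $u$ is an energy solution to \eqref{CP} with lifespan $T=T(\varepsilon)\in(1,\infty]$, and $\supp u(t,\cdot)\subset B_{R+A_k(t)}$ for $t\in(1,T)$.
\end{itemize}

\begin{theorem}\label{Thm p0}
Assume {\rm(H)} and $p=p_0(n,k)$. There is a constant $C=C(u_0,u_1,n,k,R)>0$ such that, for every $\varepsilon\in(0,1]$, the lifespan is finite and
\begin{align*}
T(\varepsilon)\leqslant\exp\big(C\varepsilon^{-p(p-1)}\big).
\end{align*}
\end{theorem}

\begin{theorem}\label{Thm p1}
Assume {\rm(H)} and $p=p_1(n,k)$. There is a constant $C=C(u_0,u_1,n,k,R)>0$ such that, for every $\varepsilon\in(0,1]$, the lifespan is finite and
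\begin{align*}
T(\varepsilon)\leqslant\exp\big(C\varepsilon^{-(p-1)}\big).
\end{align*}
\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.3 of \cite{Pal20}. There each is stated for the dimensions in which its exponent is the dominant one. Our proof does not use this restriction.
\end{remark}

Theorem \ref{Thm p0} is proved in Section \ref{Section p0} and Theorem \ref{Thm p1} in Section \ref{Section p1}. Section \ref{Section sub}, which neither proof needs, recovers the subcritical estimates of \cite{Pal20} from the same lemmas.

\section{Semilinear wave equation in EdeS spacetime: the critical exponent \texorpdfstring{$p_0$}{p0}}\label{Section p0}

We work with a family of weighted averages $U_\lambda(t)$ of the solution. In Section \ref{Sub aux} we bound them from below by the unweighted average at earlier times, and in Section \ref{Sub Hardy} from above by $\|u(t,\cdot)\|_{L^p}$. The two bounds give \eqref{frame} in Section \ref{Sub frame}, and Section \ref{Sub blowup} concludes. The exponent $p>1$ is arbitrary until the last step.

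\subsection{Auxiliary functionals}\label{Sub aux}

As in \cite{YZ06}, up to normalization, let
\begin{align*}
\varphi(x)\doteq\frac1{|\mathbb{S}^{n-1}|}\int_{\mathbb{S}^{n-1}}\ee^{x\cdot\omega}\dd\sigma_\omega
=\frac1{|\mathbb{S}^{n-1}|}\int_{\mathbb{S}^{n-1}}\cosh(x\cdot\omega)\dd\sigma_\omega.
\end{align*}
For $n=1$, spheres carry the counting measure. We have $\varphi(0)=1$, $\Delta\varphi=\varphi$ and
\begin{align}\label{phi}
1\leqslant\varphi(x)\lesssim(1+|x|)^{-\frac{n-1}2}\ee^{|x|}.
\end{align}
The upper bound follows from $\varphi(x)\leqslant\ee^{|x|}$ and, for $n\geqslant2$, from
\begin{align*}
\ee^{-|x|}\varphi(x)\approx\int_0^\pi\ee^{-|x|(1-\cos\alpha)}(\sin\alpha)^{n-2}\dd\alpha
\leqslant\int_0^\infty\ee^{-2|x|\alpha^2/\pi^2}\alpha^{n-2}\dd\alpha\approx|x|^{-\frac{n-1}2}.
\end{align*}

For $\lambda\geqslant0$ and $t\in[1,T)$ define
\begin{align*}
U_\lambda(t)\doteq\int_{\Rn}u(t,x)\varphi(\lambda x)\dd x,\qquad U(t)\doteq U_0(t)=\int_{\Rn}u(t,x)\dd x.
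\end{align*}
These functions are of class $\mathcal{C}^1$. In \eqref{weak} take $\psi$ equal to $\varphi(\lambda x)$ near $[1,t]\times\overline{B_{\rho(t)}}$ and integrate by parts in $x$. This shows that $U_\lambda'$ is locally absolutely continuous, that $U_\lambda'(1)=\varepsilon\int_{\Rn}u_1(x)\varphi(\lambda x)\dd x$, and that for almost every $t$
\begin{align}\label{ODE}
U_\lambda''(t)-\lambda^2t^{-2k}U_\lambda(t)=t^{1-p}\int_{\Rn}|u(t,x)|^p\varphi(\lambda x)\dd x
\geqslant t^{1-p}\int_{\Rn}|u(t,x)|^p\dd x=U''(t).
\end{align}
In particular $U$ is convex and increasing, and
\begin{align}\label{linear}
U(t)\geqslant U(1)+(t-1)U'(1)\gtrsim\varepsilon t.
\end{align}
Convexity also gives $U(s)\leqslant U(1)+(s-1)U'(s)$ and $U'(1)\leqslant U'(s)$. Therefore
\begin{align}\label{delta}
\delta\,U(s)\leqslant s\,U'(s)\quad\text{for } s\in[1,T),\qquad\text{where }\delta\doteq\min\{1,U'(1)/U(1)\}.
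\end{align}
Note that $\delta>0$ does not depend on $\varepsilon$.

\begin{lemma}\label{Lemma lower}
Let $1\leqslant s\leqslant t<T$ and $\lambda=\frac12s^{k-1}$. Then
\begin{align*}
\ee^{-\lambda\rho(t)}U_\lambda(t)\gtrsim(t/s)^{\frac k2}\,U(s).
\end{align*}
\end{lemma}

\begin{proof}
We use the following minimum principle twice. Let $t_0\geqslant 1$, and let $z\in\mathcal{C}^1([t_0,T))$ have a locally absolutely continuous derivative. \emph{If $z''\geqslant\lambda^2t^{-2k}z$ almost everywhere and $z(t_0),z'(t_0)\geqslant0$, then $z,z'\geqslant0$ on $[t_0,T)$.} Indeed, by Taylor's formula $z_-\doteq\max\{-z,0\}$ satisfies $z_-(t)\leqslant\lambda^2\int_{t_0}^t(t-\tau)z_-(\tau)\dd\tau$. Gr\"onwall's inequality gives $z_-=0$, and then $z''\geqslant0$.

First take $z=U_\lambda-U$ and $t_0=1$. The differential inequality holds by \eqref{ODE} and $U>0$. The initial conditions hold because $\varphi\geqslant1$ and $u_0,u_1\geqslant0$. Hence
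\begin{align}\label{at s}
U_\lambda(s)\geqslant U(s),\qquad U_\lambda'(s)\geqslant U'(s).
\end{align}

Next let $w(t)\doteq(t/s)^{k/2}\ee^{\lambda(\rho(t)-\rho(s))}$. Then
\begin{align*}
w'=\Big(\frac k{2t}+\lambda t^{-k}\Big)w,\qquad
w''=\Big(\lambda^2t^{-2k}-\frac{k(2-k)}{4t^2}\Big)w\leqslant\lambda^2t^{-2k}w.
\end{align*}
Moreover $w(s)=1$ and $w'(s)=\frac{k+1}{2s}\leqslant\frac1s$. By \eqref{ODE}, \eqref{delta} and \eqref{at s}, the principle applies to $z=U_\lambda-\delta U(s)w$ with $t_0=s$. Thus $U_\lambda(t)\geqslant\delta U(s)w(t)$. This is the claim, since $\lambda\rho(s)\lesssim1$.
\end{proof}

\subsection{An upper bound for the auxiliary functionals}\label{Sub Hardy}

The next lemma is a version for the kernel $\varphi$ of Hardy's inequality for the Laplace transform \cite{Har33}.

\begin{lemma}\label{Lemma Hardy}
Let $\varrho>0$ and let $v\in L^p(\Rn)$ vanish outside $B_\varrho$. Then, with a constant depending only on $n$ and $p$,
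\begin{align}\label{Hardy}
\int_0^\infty\Big|\lambda^{\frac{n+1}2}\ee^{-\lambda\varrho}\int_{\Rn}v(x)\varphi(\lambda x)\dd x\Big|^p\,\frac{\mathrm{d}\lambda}{\lambda^2}
\lesssim\varrho^{(n-1)(\frac p2-1)}\int_{\Rn}|v(x)|^p\dd x.
\end{align}
\end{lemma}

\begin{proof}
Put $g(r)\doteq\int_{|x|=\varrho-r}|v|\dd\sigma$ for $0<r<\varrho$, and $g(r)\doteq0$ for $r\geqslant\varrho$. H\"older's inequality on each sphere gives
\begin{align}\label{g}
\|g\|_{L^p(0,\infty)}^p\lesssim\varrho^{(n-1)(p-1)}\|v\|_{L^p(\Rn)}^p.
\end{align}
If $|x|=\varrho-r$, then $\lambda\varrho\leqslant(1+\lambda|x|)(1+\lambda r)$. So \eqref{phi} yields
\begin{align*}
(\lambda\varrho)^{\frac{n-1}2}\ee^{-\lambda\varrho}\varphi(\lambda x)\lesssim(1+\lambda r)^{\frac{n-1}2}\ee^{-\lambda r}\lesssim\ee^{-\lambda r/2}.
\end{align*}
Consequently,
\begin{align*}
\Big|\lambda^{\frac{n+1}2}\ee^{-\lambda\varrho}\int_{\Rn}v(x)\varphi(\lambda x)\dd x\Big|
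\lesssim\varrho^{-\frac{n-1}2}\lambda\int_0^\infty\ee^{-\lambda r/2}g(r)\dd r
=\varrho^{-\frac{n-1}2}\int_0^\infty\ee^{-y/2}g(y/\lambda)\dd y.
\end{align*}
The norm of $\lambda\mapsto g(y/\lambda)$ in $L^p((0,\infty),\lambda^{-2}\mathrm{d}\lambda)$ equals $y^{-1/p}\|g\|_{L^p}$. By Minkowski's inequality, the left-hand side of \eqref{Hardy} is at most a constant times
\begin{align*}
\varrho^{-\frac{(n-1)p}2}\,\|g\|_{L^p}^p\,\Big(\int_0^\infty\ee^{-y/2}y^{-1/p}\dd y\Big)^p.
\end{align*}
The last integral is finite because $p>1$, and \eqref{g} gives \eqref{Hardy}.
\end{proof}

\subsection{Derivation of the integral inequality}\label{Sub frame}

\begin{proposition}\label{Prop frame}
Let $p>1$ and let $a,b$ be given by \eqref{exponents}. For every $t\in[1,T)$,
\begin{align}\label{frame U}
\frac{U(t)}{t^b}\gtrsim\int_1^t\Big(1-\frac st\Big)^2\Big(\frac{U(s)}{s^a}\Big)^p\,\frac{\mathrm{d}s}s.
\end{align}
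\end{proposition}

\begin{proof}
For almost every $t$ we may apply Lemma \ref{Lemma Hardy} with $v=u(t,\cdot)$ and $\varrho=\rho(t)\approx t^{1-k}$, and $\|v\|_{L^p}^p=t^{p-1}U''(t)$. On the left-hand side of \eqref{Hardy} we keep only the values $\lambda=\frac12s^{k-1}$ with $1\leqslant s\leqslant t$. For these values $\lambda^{-2}|\mathrm{d}\lambda|=2(1-k)s^{-k}\dd s$. Since $(1-k)(n+1)+k=m$, Lemma \ref{Lemma lower} gives
\begin{align*}
\lambda^{\frac{n+1}2}\ee^{-\lambda\rho(t)}U_\lambda(t)\gtrsim t^{\frac k2}s^{-\frac m2}U(s).
\end{align*}
Using also $(1-k)(n-1)=m-2+k$, we obtain
\begin{align*}
t^{\frac{kp}2}\int_1^ts^{-\frac{mp}2-k}\,U(s)^p\dd s\lesssim t^{(m-2+k)(\frac p2-1)+p-1}\,U''(t).
\end{align*}
By the definition of $a$ and $b$, this says that
\begin{align*}
U''(t)\gtrsim t^{b-2}\int_1^t\Big(\frac{U(s)}{s^a}\Big)^p\,\frac{\mathrm{d}s}s.
\end{align*}
As $U(1),U'(1)\geqslant0$, Taylor's formula and Fubini's theorem yield
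\begin{align*}
U(t)\geqslant\int_1^t(t-\tau)U''(\tau)\dd\tau
\gtrsim\int_1^t\Big(\int_s^t(t-\tau)\tau^{b-2}\dd\tau\Big)\Big(\frac{U(s)}{s^a}\Big)^p\,\frac{\mathrm{d}s}s.
\end{align*}
On $[\frac{s+t}2,t]$ we have $\tau\approx t$, so the inner integral is $\gtrsim t^{b-2}(t-s)^2$. This proves \eqref{frame U}.
\end{proof}

\subsection{Blow-up argument}\label{Sub blowup}

In place of an iteration we use a one-dimensional instance of the test function method of Mitidieri and Pohozaev \cite{MP01}.

\begin{lemma}\label{Lemma unit}
Let $\Lambda>0$ and let $h\in\mathcal{C}([0,1])$ be nonnegative with
\begin{align*}
h(\xi)\geqslant\Lambda\int_0^\xi(\xi-\eta)^2h(\eta)^p\dd\eta\qquad\text{for }\xi\in[0,1].
\end{align*}
Then $\Lambda\,\|h\|_{L^p(0,1/2)}^{p-1}\leqslant C_p$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $q\doteq3/(p-1)$ and $H(\xi)\doteq(1-\xi)^qh(\xi)$. Since $q+3=pq$, we have
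\begin{align*}
\int_\eta^1(1-\xi)^q(\xi-\eta)^2\dd\xi=c_p(1-\eta)^{pq}
\end{align*}
for some $c_p>0$. Multiply the hypothesis by $(1-\xi)^q$ and integrate over $[0,1]$. With H\"older's inequality, this gives
\begin{align*}
c_p\Lambda\,\|H\|_{L^p(0,1)}^p\leqslant\|H\|_{L^1(0,1)}\leqslant\|H\|_{L^p(0,1)}.
\end{align*}
The claim follows because $h\leqslant2^qH$ on $[0,1/2]$.
\end{proof}

\begin{corollary}\label{Cor}
If a nonnegative function $f\in\mathcal{C}([1,T))$ satisfies \eqref{frame}, then
\begin{align}\label{apriori}
\Big(\int_1^{\sqrt t}f(s)^p\,\frac{\mathrm{d}s}s\Big)^{p-1}\log t\leqslant C\qquad\text{for }\ee\leqslant t<T,
\end{align}
where $C$ depends only on $p$ and $c$.
\end{corollary}

\begin{proof}
Let $L\doteq\log t\geqslant1$ and $h(\xi)\doteq f(\ee^{L\xi})$. For $0\leqslant\eta\leqslant\xi\leqslant1$ we have $1-\ee^{-L(\xi-\eta)}\geqslant1-\ee^{-(\xi-\eta)}\geqslant\frac12(\xi-\eta)$. So the substitution $s=\ee^{L\eta}$ in \eqref{frame} shows that Lemma \ref{Lemma unit} applies with $\Lambda=cL/4$. We get
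\begin{align*}
\frac{cL}4\Big(\frac1L\int_1^{\sqrt t}f(s)^p\,\frac{\mathrm{d}s}s\Big)^{\frac{p-1}p}\leqslant C_p,
\end{align*}
and \eqref{apriori} follows by taking $p$-th powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm p0}]
For $p=p_0(n,k)$ we have $a=b$. By Proposition \ref{Prop frame}, the function $f(t)=t^{-a}U(t)$ satisfies \eqref{frame}. By \eqref{linear}, $f\gtrsim\varepsilon$ on $[1,\sqrt{\ee}\,]$ whenever $T>\ee$. So \eqref{apriori} gives $\varepsilon^{p(p-1)}\log t\lesssim1$ for $\ee\leqslant t<T$. Hence $\log T\leqslant\max\{1,C\varepsilon^{-p(p-1)}\}$. Taking $C\geqslant1$, we obtain the theorem for all $\varepsilon\in(0,1]$.
\end{proof}

\section{Semilinear wave equation in EdeS spacetime: subcritical exponents}\label{Section sub}

Lemma \ref{Lemma unit} also replaces the Kato-type lemma used in \cite{Pal20} below the critical exponent.

\begin{proposition}
Assume {\rm(H)} and $\varepsilon\in(0,1]$, and let $\theta$ be given by \eqref{exponents}. Then
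\begin{align*}
T(\varepsilon)\lesssim\begin{cases}\varepsilon^{-\left(\frac2{p-1}-(1-k)n\right)^{-1}}&\text{if }1<p<p_1(n,k),\\
\varepsilon^{-\frac{p(p-1)}\theta}&\text{if }1<p<p_0(n,k).\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{ODE} and H\"older's inequality on $B_{\rho(s)}$, we have $U''(s)\gtrsim s^{-m(p-1)}U(s)^p$. Let $4\leqslant t<T$ and $h(\xi)\doteq U\big(\frac{1+\xi}2t\big)$. Then $h''\gtrsim t^{2-m(p-1)}h^p$ on $[0,1]$ and $h(0),h'(0)\geqslant0$. We integrate twice and use $\xi-\eta\geqslant(\xi-\eta)^2$. Since $h$ is increasing, Lemma \ref{Lemma unit} gives
\begin{align*}
t^{2-m(p-1)}\,U(t/2)^{p-1}\lesssim1.
\end{align*}
Inserting \eqref{linear}, we find $\varepsilon^{p-1}t^{2-(1-k)n(p-1)}\lesssim1$, which is the first estimate. Restricting the integral in \eqref{frame U} to $[1,3/2]$, we also have $U(t/2)\gtrsim\varepsilon^pt^b$. Since $2+(b-m)(p-1)=\theta$, this yields $\varepsilon^{p(p-1)}t^\theta\lesssim1$, which is the second.
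\end{proof}

\section{Semilinear wave equation in EdeS spacetime: the critical exponent \texorpdfstring{$p_1$}{p1}}\label{Section p1}

In this case \eqref{frame} follows from the support condition, without Lemmas \ref{Lemma lower} and \ref{Lemma Hardy}.

\begin{proof}[Proof of Theorem \ref{Thm p1}]
For $p=p_1(n,k)$ we have $(1-k)n(p-1)=2$. Let $f(t)\doteq U(t)/t$. By \eqref{ODE} and H\"older's inequality on $B_{\rho(s)}$,
\begin{align*}
U''(s)\gtrsim s^{1-p}\rho(s)^{-n(p-1)}U(s)^p\approx s^{-1}f(s)^p.
\end{align*}
Therefore
\begin{align*}
f(t)\geqslant\frac1t\int_1^t(t-s)U''(s)\dd s\gtrsim\int_1^t\Big(1-\frac st\Big)f(s)^p\,\frac{\mathrm{d}s}s,
\end{align*}
which implies \eqref{frame}. By \eqref{linear}, $f\gtrsim\varepsilon$ on the whole of $[1,T)$. So \eqref{apriori} gives $(\varepsilon^p\log t)^{p-1}\log t\lesssim1$ for $\ee\leqslant t<T$. Hence $\log T\leqslant\max\{1,C\varepsilon^{-(p-1)}\}$, and the theorem follows on taking $C\geqslant1$.
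\end{proof}

\section{Final remarks}\label{Section final}

Several ingredients of the proof come from earlier work. The function $\varphi$ is that of \cite{YZ06}, and the family $\varphi(\lambda x)$ with $\lambda$ small is used in \cite{WY19,Pal20}. The subsolution $w$ in Lemma \ref{Lemma lower} is an exponential variant of the function $t^{k/2}\sinh\big(\lambda(A_k(t)-A_k(s))\big)$, to which a minimum principle is applied in \cite{Pal20}. The plan of bounding $\|u(t,\cdot)\|_{L^p}$ from below by the past of $U$, through an $L^p$-bounded averaging operator, goes back to \cite{YZ06} and was turned into an iteration frame in \cite{TW11}. Those papers use the Radon transform, d'Alembert's formula and the maximal function.

Proposition \ref{Prop frame} carries out that plan with the Laplace transform instead. The variable speed then enters only through an ordinary differential inequality, so the linear equation never has to be solved. Moreover, the integral in \eqref{frame U} runs up to $s=t$, whereas the frame obtained from d'Alembert's formula sees the solution only up to about time $t/2$. This is why \eqref{frame U} forces blow-up by itself, with no Kato-type lemma.

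In the methods of \cite{WY19,Pal20} and \cite{ISW19,FLT26}, all scales are merged into a single weight before H\"older's inequality is applied. This costs a factor $(\log t)^{p-1}$, which has to be offset by a separately proved logarithmic lower bound. Lemma \ref{Lemma Hardy} takes the $p$-th power before integrating in $\lambda$, and no logarithm is lost. As a result, the only lower bound in terms of $\varepsilon$ needed for Theorem \ref{Thm p0} is $U\gtrsim\varepsilon$ on a fixed time interval.

\begin{thebibliography}{99}

\bibitem{AKT00} R. Agemi, Y. Kurokawa, H. Takamura, Critical curve for $p$-$q$ systems of nonlinear wave equations in three space dimensions. \emph{J. Differential Equations} 167 (2000), 87--133.

\bibitem{FLT26} M. Fan, N.-A. Lai, H. Takamura, Blow-up of solutions to the Euler-Poisson-Darboux equation with critical power nonlinearity. arXiv:2603.19614 (2026).

\bibitem{GY20} A. Galstian, K. Yagdjian, Finite lifespan of solutions of the semilinear wave equation in the Einstein -- de Sitter spacetime. \emph{Rev. Math. Phys.} 32 (2020), 2050018.

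\bibitem{Har33} G. H. Hardy, The constants of certain inequalities. \emph{J. London Math. Soc.} 8 (1933), 114--119.

\bibitem{ISW19} M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems. \emph{J. Differential Equations} 267 (2019), 5165--5201; arXiv:1807.03937.

\bibitem{LPT24} N.-A. Lai, A. Palmieri, H. Takamura, A blow-up result for the semilinear Euler-Poisson-Darboux-Tricomi equation with critical power nonlinearity. arXiv:2405.16145 (2024).

\bibitem{MNS26} D. Marcon, W. Nunes do Nascimento, M. C. Santos, Blow-up for a semilinear Tricomi equation in the oscillatory regime at the critical Strauss-type exponent. arXiv:2609.28389 (2026).

\bibitem{MP01} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} 234 (2001), 1--362.

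\bibitem{Pal20} A. Palmieri, Lifespan estimates for local solutions to the semilinear wave equation in Einstein -- de Sitter spacetime. arXiv:2009.04388 (2020).

\bibitem{SST25} T. Sasaki, K. Shao, H. Takamura, Slicing method for nonlinear integral inequalities related to critical nonlinear wave equations. arXiv:2504.19107 (2025).

\bibitem{TW11} H. Takamura, K. Wakasa, The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions. \emph{J. Differential Equations} 251 (2011), 1157--1171.

\bibitem{TsW20} K. Tsutaya, Y. Wakasugi, Blow up of solutions of semilinear wave equations in Friedmann-Lema\^{i}tre-Robertson-Walker spacetime. \emph{J. Math. Phys.} 61 (2020), 091503.

\bibitem{WY19} K. Wakasa, B. Yordanov, Blow-up of solutions to critical semilinear wave equations with variable coefficients. \emph{J. Differential Equations} 266 (2019), 5360--5376.

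\bibitem{YZ06} B. T. Yordanov, Q. S. Zhang, Finite time blow up for critical wave equations in high dimensions. \emph{J. Funct. Anal.} 231 (2006), 361--374.

\bibitem{Zhou07} Y. Zhou, Blow up of solutions to semilinear wave equations with critical exponent in high dimensions. \emph{Chin. Ann. Math. Ser. B} 28 (2007), 205--212.

\bibitem{ZH14} Y. Zhou, W. Han, Life-span of solutions to critical semilinear wave equations. \emph{Comm. Partial Differential Equations} 39 (2014), 439--451.

\end{thebibliography}

\end{document}
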